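\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{de}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\E}{\mathbb{E}}

\title{Uniform jumps in the dimension of Bernoulli convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the dimension of a Bernoulli convolution jumps by a uniform amount at every parameter where it is at most $1-\varepsilon$, so that these parameters form a compact set of finite Cantor--Bendixson rank.
\end{abstract}

\maketitle

The Bernoulli convolution $\nu_\lambda$ is the law of $\sum_{k\geq 0}\xi_k\lambda^k$, where the $\xi_k$ are independent fair bits. The problem of describing the exceptional parameters $\lambda\in(1/2,1)$, those with $\dim\nu_\lambda<1$, goes back to the work of Erd\H{o}s \cite{Er} and Garsia \cite{Ga} on reciprocals of Pisot numbers. Building on work of Hochman \cite{Ho}, Varj\'u \cite{Va} proved that every exceptional parameter is algebraic. Pisot numbers remained the only known source of examples until 2026, when the quartic Salem numbers were shown to give singular measures \cite{OA1} of dimension less than one \cite{CFMZ1}. The exceptional set is therefore not covered by the classical results on Pisot numbers, which form a closed set \cite{Sa} whose bounded parts have finite Cantor--Bendixson rank \cite{DP}.

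This raises the question of how exceptional parameters can accumulate, and of what the dimension does when they do. The dimension is lower semicontinuous in $\lambda$ (see \cite{HS,FF}), so the parameters of dimension at most $1-\varepsilon$ form a countable closed set. This puts no bound on its rank. To our knowledge it was not even known whether the dimension is continuous along the Pisot numbers tending to the golden mean. We obtain the following answer:

\medskip

\textbf{Theorem.} \textit{For every $\varepsilon>0$ there is $c>0$ such that, at every $\lambda_0\in(1/2,1)$ with $\dim\nu_{\lambda_0}\leq 1-\varepsilon$,}
\[
\liminf_{\lambda\to\lambda_0,\ \lambda\neq\lambda_0}\dim\nu_\lambda\;\geq\;\dim\nu_{\lambda_0}+c .
\]
\textit{The set of all such $\lambda_0$ is compact and has finite Cantor--Bendixson rank.}

\medskip

In particular, the restriction of the dimension to the exceptional set is discontinuous at each non-isolated point of that set. We prove a quantitative statement valid for any finitely supported law of integer digits (Theorem \ref{main}), by lifting $\nu_{\lambda_0}$ to the Taylor coefficients at $\lambda_0$ of the underlying random power series. The theorem does not identify the exceptional parameters, and it does not control their accumulation as $\varepsilon\to0$. Nor does it decide the conjecture of Batsis and Kempton \cite{BK} that the dimension tends to $1$ along Pisot numbers of growing degree.

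\section{Bernoulli convolutions and their entropy}

Logarithms are natural. For a finite-valued random variable $A$ and random vectors $Z,Z'$ we write $H(A)$ and $H(A\,|\,Z)$ for Shannon entropy, and $I(A;Z)$ and $I(A;Z\,|\,Z')$ for \textbf{mutual information}. The chain rule and the data processing inequality are used freely (see \cite{CT}). We also need the lower semicontinuity of relative entropy, in the following form: if the $A_i$ take values in a fixed finite set and $(A_i,Z_i)$ converges in law to $(A,Z)$, then
\begin{equation}\label{lsc}
I(A;Z)\;\leq\;\liminf_i I(A_i;Z_i).
\end{equation}

Throughout, $\xi_0,\xi_1,\dots$ are independent copies of a non-constant random variable taking finitely many integer values. All constants may depend on this \textbf{digit law}. We put $H_\xi:=H(\xi_0)$, $U_n:=(\xi_0,\dots,\xi_{n-1})$ and
\[
F(z):=\sum_{k\geq0}\xi_kz^k,\qquad F_n(z):=\sum_{k<n}\xi_kz^k,\qquad F^{[n]}(z):=\sum_{k\geq0}\xi_{n+k}z^k .
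\]
Thus $F=F_n+z^nF^{[n]}$, where $F^{[n]}$ is a copy of $F$ independent of $U_n$. For $\lambda\in(0,1)$ let $\nu_\lambda$ be the law of $F(\lambda)$, and set
\[
\chi(\lambda):=\log(1/\lambda),\qquad h(\lambda):=I(\xi_0;F(\lambda)).
\]
By (\ref{lsc}) the function $h$ is lower semicontinuous. We take two facts from the theory of self-similar measures.

\begin{theo}\label{known}
$(i)$ \cite[Theorem 2.8]{FH} The measure $\nu_\lambda$ is exact dimensional, of dimension $h(\lambda)/\chi(\lambda)$.

\smallskip

$(ii)$ \cite{Va}, \cite[Appendix]{RV} If $\lambda$ is transcendental, then $\dim\nu_\lambda=\min\{1,H_\xi/\chi(\lambda)\}$.
\end{theo}

Part $(ii)$ is proved in \cite{Va} for fair bits and in \cite{RV} for general digit laws. It is also a case of the entropy-rate formula of \cite{OA2}. We call
\[
\Delta(\lambda):=\min\{\chi(\lambda),H_\xi\}-h(\lambda)
\]
the \textbf{drop} at $\lambda$. It is non-negative and upper semicontinuous, and it vanishes at transcendental parameters. The \textbf{derived set} $E'$ of a compact set $E$ is its set of accumulation points, and $E$ has \textbf{finite Cantor--Bendixson rank} if finitely many derivations make it empty.

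A drop will be exploited through the irregularity it forces at every scale. Let $X$ be a bounded real random variable and $Y$ a random vector, possibly constant. Let $G$ be a standard Gaussian variable, always taken independent of everything else. For $s>0$ denote by $p_{s,y}$ the density of $X+sG$ conditioned on $Y=y$.

\begin{de}\label{rough}
For $a>0$, the pair $(X,Y)$ is $a$-\textbf{rough} if
\[
s\,\E\,\|p'_{s,Y}\|_{L^1}\;\geq\;a\qquad\text{for every } s>0 .
\]
\end{de}

This property is unchanged when $X$ is multiplied by a non-zero constant. It is a relative of the notion of detail due to Kittle \cite{Ki}. The two general facts we need about rough pairs are proved in Section \ref{sums}.

\section{A lifting construction}

In this section $\lambda\in(0,1)$ is fixed and $\chi=\chi(\lambda)$. For a function $f$ analytic near $\lambda$ we write
\[
T_jf:=\frac{f^{(j)}(\lambda)}{j!},\qquad T_{<j}f:=(T_0f,\dots,T_{j-1}f),\qquad T_{\leq j}f:=T_{<j+1}f .
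\]
The law of $T_{\leq j}F$ is a self-affine measure on $\mathbb{R}^{j+1}$ which projects onto $\nu_\lambda$. Measures of this kind are also used in \cite{RV}. By the Leibniz rule,
\begin{equation}\label{leibniz}
T_j(z^nf)=\lambda^n\,T_jf+L_{n,j}(T_{<j}f)
\end{equation}
for some linear form $L_{n,j}$. In particular $T_{<j}(z^nf)$ and $T_{<j}f$ determine each other. We measure what each coordinate of the lift reveals about the first digit by
\[
g_j:=I(\xi_0;T_{<j}F),\qquad d_j:=g_{j+1}-g_j=I(\xi_0;T_jF\,|\,T_{<j}F).
\]
Hence $g_0=0$ and $g_1=d_0=h(\lambda)$.

\begin{prop}\label{lift}
$(i)$ For all $j$ and $n$ one has $I(U_n;T_{<j}F)=ng_j$.

\smallskip

$(ii)$ If $d_j<\chi$, then $(T_jF,T_{<j}F)$ is $a$-rough with $a=\lambda^3(\chi-d_j)^{3/2}$.

\smallskip

$(iii)$ For each $r<1$ there is an integer $m\geq2$, independent of $\lambda$, such that $g_m=H_\xi$ whenever $\lambda\leq r$.
\end{prop}

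\begin{proof}
$(i)$ Given $U_k$, the vectors $T_{<j}F$ and $T_{<j}F^{[k]}$ determine each other. The pair $(\xi_k,F^{[k]})$ is independent of $U_k$ and distributed as $(\xi_0,F)$. Therefore $I(\xi_k;T_{<j}F\,|\,U_k)=g_j$, and we sum over $k<n$.

\smallskip

$(ii)$ Put $(X,Y):=(T_jF,T_{<j}F)$, and let $(\tilde X,\tilde Y)$ be the same pair for $F^{[1]}$. Let $\varphi(s)$ be the differential entropy of $X+sG$ conditioned on $Y$. Conditioning on $(\xi_0,Y)$ is the same as conditioning on $(\xi_0,\tilde Y)$, and by (\ref{leibniz}) the difference $X-\lambda\tilde X$ is a function of $(\xi_0,\tilde Y)$. So the differential entropy of $X+sG$ given $(\xi_0,Y)$ equals that of $\lambda\tilde X+sG$ given $\tilde Y$, which is $\varphi(s/\lambda)-\chi$. It follows that
\[
\varphi(s)-\varphi(s/\lambda)+\chi=I(\xi_0;X+sG\,|\,Y)\leq d_j\qquad\text{for all } s>0 .
\]
Lemma \ref{criterion} applies with $\beta=\chi-d_j$.

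\smallskip

$(iii)$ Let $L$ be the diameter of the digit set and $R:=(1+r)/2$. Two digit sequences with different first digits have as difference a power series $f$ with $|f(0)|\geq1$ and $|f|\leq L/(1-R)$ on $|z|=R$. If $f$ vanishes to order $k$ at $\lambda\leq r$, Jensen's formula gives $(R/r)^k\leq L/(1-R)$. Choose $m\geq 2$ with $(R/r)^m>L/(1-R)$. The compact sets of values taken by $T_{<m}F$ for the different values of $\xi_0$ are then disjoint. Thus $\xi_0$ is a function of $T_{<m}F$.
\end{proof}

\section{Statement and proof of the jump theorem}

For a general digit law our result reads as follows.

\begin{theo}\label{main}
Let $[r_0,r_1]\subset(0,1)$ and $\tau>0$. There is $c>0$ such that every $\lambda_0\in[r_0,r_1]$ with $h(\lambda_0)\leq H_\xi-\tau$ satisfies
\[
\liminf_{\lambda\to\lambda_0,\ \lambda\neq\lambda_0}h(\lambda)\;\geq\;h(\lambda_0)+c\,\bigl(\chi(\lambda_0)-h(\lambda_0)\bigr)^6 .
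\]
\end{theo}

Many words of length $n$ have the same value at $\lambda_0$, and they separate into tiny clusters when the parameter moves. We shall show that these clusters carry entropy of order $n$ within a range of $O(n)$ scales, with constants independent of $\lambda_0$. If $\nu_\lambda$ is still rough, a fixed proportion of this entropy can be read from $F(\lambda)$, however small the clusters are.

Fix $\lambda_0$ as in the statement, and put $\chi:=\chi(\lambda_0)$ and $\varepsilon:=\chi-h(\lambda_0)$. For $\varepsilon=0$ the claim is the lower semicontinuity of $h$, so we assume $\varepsilon>0$. Then $\Delta(\lambda_0)>0$, and $\lambda_0$ is algebraic by Theorem \ref{known}. The symbols $T_j$, $g_j$, $d_j$ now refer to the point $\lambda_0$. The error terms $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$ and may depend on $\lambda_0$ and $j$.

\medskip

\textbf{Step 1: A block of digits at its natural scale.} For $j\geq0$ and $n\geq1$ consider the following functions of $U_n$:
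\begin{equation}\label{AWV}
A:=T_{<j}F_n,\qquad W:=T_jF_n,\qquad V:=\lfloor W/\lambda_0^n\rfloor .
\end{equation}
We say that the index $j$ is \textbf{tight} if $H(T_{<j}F_n)\leq ng_j+o(n)$. The index $0$ is trivially tight.

\begin{lem}\label{coarse}
If $j$ is tight, then $H(V\,|\,A)\geq nd_j-o(n)$.
\end{lem}

\begin{proof}
Since $(A,V)$ is a function of $U_n$,
\[
H(A,V)=\sum_{k<n}I(\xi_k;A,V\,|\,U_k).
\]
The pair $(A,V)$ determines $T_{\leq j}F_n$ within $\lambda_0^n$, and hence $T_{\leq j}F$ within $O(n^j\lambda_0^n)$. We have $F^{[k]}=z^{-k}(F-F_k)$, and the Taylor coefficients of $z^{-k}$ at $\lambda_0$ of order at most $j$ are $O(n^j\lambda_0^{-k})$. So, once a value $u$ of $U_k$ is fixed, there is a function $Z$ of $(A,V)$ with
\[
|Z-T_{\leq j}F^{[k]}|=O(n^{2j}\lambda_0^{n-k}).
\]
This bound tends to $0$ uniformly in $k\leq n-\sqrt n$ and in $u$. Along any choice of such $k$ and $u$, the law of $(\xi_k,Z)$ given $U_k=u$ therefore converges to the law of $(\xi_0,T_{\leq j}F)$. By (\ref{lsc}),
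\[
I(\xi_k;A,V\,|\,U_k=u)\geq g_{j+1}-o(1)
\]
uniformly in these $k$ and $u$. Summing gives $H(A,V)\geq ng_{j+1}-o(n)$, and it remains to subtract $H(A)\leq ng_j+o(n)$.
\end{proof}

\medskip

\textbf{Step 2: Ruling out entropy at finer scales.} For $j=0$ the next statement amounts to Hochman's dimension formula at algebraic parameters \cite{Ho}. We follow the outline of his argument, with Proposition \ref{detect} in place of his inverse theorem.

\begin{prop}\label{tight}
If $j$ is tight and $d_j<\chi$, then $j+1$ is tight.
\end{prop}

\begin{proof}
Put $X:=\lambda_0^n\,T_jF^{[n]}$ and $Y:=T_{<j}F^{[n]}$. This pair is independent of $U_n$. By Proposition \ref{lift}$(ii)$ it is $a$-rough for some $a>0$ independent of $n$. By (\ref{leibniz}), given $A$, the vectors $T_{\leq j}F$ and $(Y,X+W)$ determine each other. Proposition \ref{lift}$(i)$ thus gives
\[
ng_{j+1}=I(U_n;T_{\leq j}F)=I(A;T_{\leq j}F)+I(W;X+W\,|\,A,Y).
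\]
The vector $T_{<j}F$ depends on $U_n$ only through $A$, so
\[
I(A;T_{\leq j}F)\geq I(A;T_{<j}F)=I(U_n;T_{<j}F)=ng_j .
\]
As $V$ is a function of $W$, we obtain
\[
nd_j\;\geq\;I(V;X+W\,|\,A,Y)+I(W;X+W\,|\,A,V,Y).
\]
Since $X=O(\lambda_0^n)$, the value of $X+W$ leaves $O(1)$ possibilities for $V$. The first term on the right is therefore at least $H(V\,|\,A)-O(1)$. Together with Lemma \ref{coarse} this yields
\begin{equation}\label{two}
H(V\,|\,A)\leq nd_j+O(1),\qquad I(W;X+W\,|\,A,V,Y)=o(n).
\end{equation}

The difference of two values of $W$ is the value at $\lambda_0$ of an integer polynomial of degree less than $n$ with coefficients $O(n^j)$. As $\lambda_0$ is algebraic, Liouville's inequality provides $C>0$ such that distinct values of $W$ are at least $e^{-Cn}$ apart. Fix an integer $K\geq2$ and let $N:=\lceil Cn/\log K\rceil$. Then $\lfloor K^NW/\lambda_0^n\rfloor$ determines $W$. Proposition \ref{detect} with $\rho=\lambda_0^n$ gives
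\[
I(W;X+W\,|\,A,V,Y)\;\geq\;\kappa(a,K)\,\bigl(H(W\,|\,A,V)-3N\bigr),
\]
where $\kappa(a,K)>0$ does not depend on $n$. By (\ref{two}),
\[
\limsup_{n\to\infty}\tfrac1nH(W\,|\,A,V)\leq 3C/\log K .
\]
Since $K$ is arbitrary, $H(W\,|\,A,V)=o(n)$. Finally
\[
H(T_{\leq j}F_n)=H(A)+H(V\,|\,A)+H(W\,|\,A,V)\leq ng_{j+1}+o(n).\qedhere
\]
\end{proof}

The constant $C$ depends on the arithmetic of $\lambda_0$, but it does not appear in the conclusion. This is why the jump will be uniform.

\medskip

\textbf{Step 3: Choosing the order of the derivative.} Let $m$ be given by Proposition \ref{lift}$(iii)$ for $r=r_1$, and put
\[
\eta:=\min\{\tau/m,\ \chi(r_1)\}.
\]
We have $d_1+\dots+d_{m-1}=H_\xi-h(\lambda_0)\geq\tau$, so there is a least index $j\geq1$ with $d_j\geq\eta$. We keep this $j$ until the end of the proof, together with the notation (\ref{AWV}).

We have $d_0=\chi-\varepsilon<\chi$, and $d_i<\eta\leq\chi$ for $1\leq i<j$. Repeated use of Proposition \ref{tight} shows that $j$ is tight. Lemma \ref{coarse} then gives
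\begin{equation}\label{cluster}
H(V\,|\,A)\;\geq\;\eta n-o(n).
\end{equation}

\medskip

\textbf{Step 4: Moving the parameter.} Let $\ell$ be the lower limit in Theorem \ref{main}. Since $\varepsilon\leq\chi(r_0)$, we have $\varepsilon/2\geq c\,\varepsilon^6$ as soon as $c\leq\frac12\chi(r_0)^{-5}$. We may therefore suppose that $\ell<h(\lambda_0)+\varepsilon/2$.

Let $\lambda\neq\lambda_0$ run through a sequence tending to $\lambda_0$ along which $h(\lambda)\to\ell$. Eventually $\lambda\geq r_0/2$ and $\chi(\lambda)-h(\lambda)\geq\varepsilon/2$. By Proposition \ref{lift}$(ii)$, applied at the point $\lambda$ with index $0$, the variable $F(\lambda)$ paired with a constant is then $a$-rough for
\[
a:=(r_0/2)^3(\varepsilon/2)^{3/2}.
\]

Fix $n$. Proposition \ref{lift}$(i)$ at the point $\lambda$ and the chain rule give
\begin{equation}\label{split}
n\,h(\lambda)=I(U_n;F(\lambda))=I(A;F(\lambda))+I(U_n;F(\lambda)\,|\,A).
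\end{equation}
Since $j\geq1$, the number $F_n(\lambda_0)$ is a coordinate of $A$. So $F(\lambda_0)$ depends on $U_n$ only through $A$, and (\ref{lsc}) yields
\begin{equation}\label{first}
\liminf I(A;F(\lambda))\;\geq\;I(A;F(\lambda_0))=I(U_n;F(\lambda_0))=n\,h(\lambda_0).
\end{equation}

For the last term of (\ref{split}), put $\delta:=\lambda-\lambda_0$ and expand the polynomial $F_n$ at $\lambda_0$. This gives
\[
F(\lambda)=\sum_{i<j}\delta^i\,T_iF_n+\delta^j\,(X^\lambda+W^\lambda),
\]
where
\[
W^\lambda:=\sum_{i\geq j}\delta^{i-j}\,T_iF_n,\qquad X^\lambda:=\delta^{-j}\lambda^nF^{[n]}(\lambda).
\]
The sum over $i<j$ is a function of $A$. The variable $X^\lambda$ is independent of $U_n$, and it is $a$-rough because roughness is invariant under scaling.

Let $K\geq2$ be the least integer with $3\chi(r_0)/\log K\leq\eta/2$, and put $N:=\lceil n\chi/\log K\rceil$. Proposition \ref{detect} with $\rho=1$ gives
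\begin{align*}
I(U_n;F(\lambda)\,|\,A)&\geq I\bigl(W^\lambda;X^\lambda+W^\lambda\,\big|\,A,\lfloor W^\lambda\rfloor\bigr)\\
&\geq\kappa(a,K)\,\Bigl(H\bigl(\lfloor K^NW^\lambda\rfloor\,\big|\,A\bigr)-H\bigl(\lfloor W^\lambda\rfloor\bigr)-3N\Bigr).
\end{align*}
As $n$ is fixed, we have $|W^\lambda-W|\leq\lambda_0^n$ for every value of $U_n$ once $\delta$ is small enough. The variable $W$ is bounded independently of $n$, so $H(\lfloor W^\lambda\rfloor)=O(1)$. Moreover $K^{-N}\leq\lambda_0^n$, so the value of $\lfloor K^NW^\lambda\rfloor$ leaves at most four possibilities for $V$. Lastly $3N\leq\eta n/2+3$. By (\ref{cluster}), for all small $\delta$ in our sequence,
\[
I(U_n;F(\lambda)\,|\,A)\;\geq\;\kappa(a,K)\,\bigl(\eta n/2-o(n)\bigr),
\]
with an error term independent of $\delta$.

We insert this and (\ref{first}) into (\ref{split}) and let $\lambda\to\lambda_0$. Dividing by $n$ and letting $n\to\infty$, we get
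\[
\ell\;\geq\;h(\lambda_0)+\frac{\eta}{2}\,\kappa(a,K)\;=\;h(\lambda_0)+\frac{\eta\,(r_0/2)^{12}\,(\varepsilon/2)^6}{256\,K^4\log K}.
\]
The numbers $\eta$ and $K$ depend only on $r_0$, $r_1$, $\tau$ and the digit law. This proves Theorem \ref{main}.\hfill$\square$

\begin{cor}\label{rank}
For $[r_0,r_1]\subset(0,1)$ and $\varepsilon>0$, the set
\[
E_\varepsilon:=\{\lambda\in[r_0,r_1]\ :\ \Delta(\lambda)\geq\varepsilon\}
\]
is compact and has finite Cantor--Bendixson rank.
\end{cor}

\begin{proof}
Each $E_t$ is compact because $\Delta$ is upper semicontinuous. Let $c$ be given by Theorem \ref{main} for $\tau=\varepsilon$. At every $\lambda_0\in E_\varepsilon$,
\[
\limsup_{\lambda\to\lambda_0,\ \lambda\neq\lambda_0}\Delta(\lambda)\leq\Delta(\lambda_0)-c\,\varepsilon^6 .
\]
Hence $(E_t)'\subseteq E_{t+c\varepsilon^6}$ for all $t\geq\varepsilon$. Since $E_t$ is empty for $t>H_\xi$, finitely many derivations make $E_\varepsilon$ empty.
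\end{proof}

We can now deduce the theorem stated in the introduction. Let the digits be fair bits, let $0<\varepsilon<1$, and put
\[
S:=\{\lambda\in(1/2,1)\ :\ \dim\nu_\lambda\leq1-\varepsilon\}.
\]
By lower semicontinuity $S$ is closed in $(1/2,1)$. As $\dim\nu_{1/2}=1$, it misses an interval $(1/2,u)$. Every $\lambda$ close enough to $1$ has a power $\lambda^k$ in this interval. The measure $\nu_{\lambda^k}$ is a convolution factor of $\nu_\lambda$, so $\dim\nu_\lambda\geq\dim\nu_{\lambda^k}>1-\varepsilon$. Thus $S$ is a compact subset of some interval $[r_0,r_1]\subset(1/2,1)$.

On $S$ we have $\Delta=\chi-h\geq\varepsilon\chi(r_1)$, so Corollary \ref{rank} shows that $S$ has finite rank. Theorem \ref{main} with $\tau=\varepsilon\chi(r_1)$ gives a jump of $h$ which is uniform over $S$. Since $\dim\nu_\lambda=h(\lambda)/\chi(\lambda)$, where $\chi$ is continuous and at most $\log2$, the dimension also jumps uniformly.\hfill$\square$

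\section{On sums with a rough random variable}\label{sums}

It remains to prove the two facts about rough pairs that were used above. Neither involves self-similarity. The first is the criterion needed in Proposition \ref{lift}. Entropies of Gaussian smoothings were applied to Bernoulli convolutions in \cite{BV}.

\begin{lem}\label{criterion}
Let $X$ be bounded, and let $\varphi(s)$ be the differential entropy of $X+sG$ conditioned on $Y$. Suppose that $\lambda\in(0,1)$ and $\beta>0$ satisfy $\varphi(s/\lambda)-\varphi(s)\geq\beta$ for all $s>0$. Then $(X,Y)$ is $\lambda^3\beta^{3/2}$-rough.
\end{lem}

\begin{proof}
Let $J(s):=\E\int(p'_{s,Y})^2/p_{s,Y}$ be the mean Fisher information. It is non-increasing in $s$, since adding independent noise cannot increase Fisher information. De Bruijn's identity (see \cite[Section 17.7]{CT}), applied for each value of $Y$, gives
\[
\beta\leq\varphi(s/\lambda)-\varphi(s)=\int_s^{s/\lambda}\sigma J(\sigma)\,d\sigma\leq\frac{s^2J(s)}{2\lambda^2}.
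\]
Differentiating the Gaussian kernel shows that
\[
R:=-s\,\frac{p'_{s,Y}}{p_{s,Y}}(X+sG)=\E[\,G\,|\,X+sG,\,Y\,].
\]
Hence $\E R^4\leq\E G^4=3$, while $\E R^2=s^2J(s)\geq2\lambda^2\beta$. H\"older's inequality $\E R^2\leq(\E|R|)^{2/3}(\E R^4)^{1/3}$ yields
\[
s\,\E\|p'_{s,Y}\|_{L^1}=\E|R|\geq(2\lambda^2\beta)^{3/2}/\sqrt3\geq\lambda^3\beta^{3/2}.\qedhere
\]
\end{proof}

The second fact, used in Steps 2 and 4, says that adding rough noise to a random variable cannot hide all of its entropy. A related principle, that near-invariance under translations forces full dimension, is used for Salem parameters in \cite{CFMZ2}.

\begin{prop}\label{detect}
Let $(X,Y)$ be $a$-rough. Let $(A,W)$ be finite-valued and independent of $(X,Y)$, with $W$ real. Let $K\geq2$ and $N\geq1$ be integers, let $\rho>0$, and put $W_i:=\lfloor K^iW/\rho\rfloor$. Then
\[
I(W;X+W\,|\,A,W_0,Y)\;\geq\;\kappa(a,K)\,\bigl(H(W_N\,|\,A,W_0)-3N\bigr),
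\]
where $\kappa(a,K):=a^4/(128\,K^4\log K)$.
\end{prop}

\begin{proof}
We first treat a single scale. Suppose that $W$ takes values in $[0,K)$ and put $B:=\lfloor W\rfloor$. We claim that
\begin{equation}\label{one}
I(B;X+W\,|\,Y)\geq\kappa(a,K)\,\bigl(H(B)-3\bigr).
\end{equation}
We may assume $H(B)>3$. Let $w:=\E W$ and $w_b:=\E[W\,|\,B=b]\in[b,b+1)$. Gibbs' inequality, applied with the probability vector $b\mapsto\frac13\,2^{-|b-\lfloor w\rfloor|}$ on $\mathbb{Z}$, gives
\[
H(B)\leq\log3+\log2\cdot\E\bigl|B-\lfloor w\rfloor\bigr|\leq\log6+\log2\cdot\E|w_B-w| .
\]
Since $\log12<3$, it follows that $\E|w_B-w|\geq1$.

Fix $s>0$ and a value $y$ of $Y$, and write $p=p_{s,y}$. As $p$ is a mixture of Gaussian densities of variance $s^2$, we have $\|p''\|_{L^1}\leq s^{-2}\,\E|G^2-1|\leq2s^{-2}$. By Taylor's formula, for every $t\in[0,K)$,
\[
\bigl\|p(\cdot-t)-p(\cdot-w)+(t-w)\,p'(\cdot-w)\bigr\|_{L^1}\leq K^2/s^2 .
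\]
The density of $X+W+sG$ given $Y=y$ is $q_y=\E\,p(\cdot-W)$. Given also $B=b$, it is $q_{b,y}=\E[\,p(\cdot-W)\,|\,B=b\,]$. Averaging the last estimate over the two corresponding laws of $W$ and subtracting, we find
\[
\|q_{b,y}-q_y\|_{L^1}\geq|w_b-w|\,\|p'_{s,y}\|_{L^1}-2K^2/s^2 .
\]
The variables $B$ and $Y$ are independent. Taking expectations and choosing $s:=4K^2/a$ gives
\[
\E\|q_{B,Y}-q_Y\|_{L^1}\geq\frac as-\frac{2K^2}{s^2}=\frac{a^2}{8K^2}.
\]
By data processing, Pinsker's inequality and Jensen's inequality,
\[
I(B;X+W\,|\,Y)\geq I(B;X+W+sG\,|\,Y)\geq\frac12\Bigl(\frac{a^2}{8K^2}\Bigr)^2=\kappa(a,K)\log K .
\]
Since $H(B)\leq\log K$, this proves (\ref{one}).

We return to a general $W$. Each $W_{i+1}$ determines $W_i$, so the chain rule gives
\[
I(W;X+W\,|\,A,W_0,Y)\geq\sum_{i<N}I(W_{i+1};X+W\,|\,A,W_i,Y).
\]
Condition on a value of $(A,W_i)$. The variable $K^{i+1}W/\rho-KW_i$ then takes values in $[0,K)$, has integer part $W_{i+1}-KW_i$, and is still independent of the $a$-rough pair $(K^{i+1}X/\rho,Y)$. Applying (\ref{one}) and averaging, the $i$-th term of the sum is at least
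\[
\kappa(a,K)\,\bigl(H(W_{i+1}\,|\,A,W_i)-3\bigr).
\]
These conditional entropies add up to $H(W_N\,|\,A,W_0)$, which ends the proof.
\end{proof}

\end{document}
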